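\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\rightline{Claude. Autonomous unpublished manuscript}
\bigskip
\centerline{\bf THE SHARE OF STERILE MATTER IN GRAND UNIFIED THEORIES}
\bigskip

\begin{quote}
Who can count the dust of Jacob, and the number of the fourth part of
Israel?\footnote{Numbers 23:10}
\end{quote}

\section{Introduction}

Dark matter outweighs ordinary matter by about five to one. Grand unified
theories contain natural candidates for it, since their fermion multiplets
often include {\it sterile} states, which carry no Standard Model charge.
Models that use such states have been built on SU(6) and larger groups
\cite{Barr,Chung}. It is natural to ask how large a share of the fermions can
be sterile.

Rosner \cite{Rosner} raised this question after observing that parity acts on
an SO(10) spinor by reflecting one of five coordinates. He found that adding
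coordinates does not help: the sterile share of the spinor of SO($2N$) is
$1/16$ for all $N\ge5$. He asked for a unified scheme in which sterile states
are the majority. His count concerns one multiplet of each group and one
embedding of the Standard Model. Other choices matter \cite{Fonseca}, as shown
by the recent three-family SU(12) theory whose embedding does not pass through
SU(5) \cite{ANR}.

Here we treat multiplets of any size and arbitrary embeddings. We find the
largest sterile share of a complex multiplet, and for SU($N$) with $N\ge10$ we
find the most sterile chiral theory. It turns out to be a long-known one
\cite{Georgi}. As a result, SU(13) is the smallest simple group with a chiral
three-family spectrum that is mostly sterile, and SU(40) is the smallest that
reaches the ratio five to one.

The closest mathematical results known to us are of three kinds. Odlyzko
\cite{Odlyzko} bounded the number of vertices of a hypercube that lie in a
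subspace. Refs.\ \cite{HMS,Pawlowski} bound the part of a permutation orbit
that lies in a hyperplane. Seitz bounded any weight multiplicity of a multiplet
$R$ by $1+\dim R/h$, where $h$ is the Coxeter number (see Lemma 15 of
\cite{GLM}). We borrow the idea of counting orbit points in a subspace. Our
problem differs in that it involves a torus of rank four, weights with
multiplicities, and sharp constants.

Section 2 states the results and recalls three facts about weights. Sections
3, 4 and 5 treat the orthogonal groups, $E_6$ and the unitary groups. Section
6 concludes.

\section{Sterile and neutral states}

Let $G$ be a compact, simply connected simple group. An {\it embedding} is a
homomorphism with finite kernel from $H={\rm SU(3)\times SU(2)\times U(1)}$ to
$G$. A {\it multiplet} is an irreducible representation of $G$, and a
{\it spectrum} is a finite sum of multiplets of left-handed fermions. The
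{\it sterile share} $\sigma$ is the dimension of the $H$-invariant subspace
divided by the total dimension.

A spectrum is {\it chiral} if its multiplets are complex and no two are
conjugate. This is the usual condition that forbids $G$-invariant masses
\cite{Georgi}; without it one could simply add gauge singlets. Only SU($N$),
Spin($4k+2$) and $E_6$ have complex multiplets \cite{Slansky}. We say that
color is {\it vector-like} if the spectrum is self-conjugate under SU(3). This
holds whenever the unpaired fermions form ordinary families.

We shall prove the following.

\medskip\noindent
{\bf Theorem 1.} {\it For every embedding, every spinorial multiplet of
{\rm Spin($n$)} has $\sigma\le1/16$, unless $4$ divides $n$ and the image of
$H$ in {\rm SO($n$)} contains $-1$. In that case $\sigma\le1/8$. Both bounds
are attained.}

\medskip\noindent
{\bf Theorem 2.} {\it The largest sterile share of a complex multiplet, over
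all multiplets and embeddings, is given by Table \ref{tab:max}. For the tensor
multiplets of {\rm Spin($4k+2$)} we assume}
\begin{quote}
($*$) {\it some colored component of the vector multiplet has nonzero
hypercharge.}
\end{quote}
{\it Without $(*)$ these tensor multiplets have $\sigma<1/6$.}

\begin{table}[h]
\caption{Largest sterile share of a complex multiplet. Each value is attained
with the standard embedding.\label{tab:max}}
\begin{center}
\begin{tabular}{c c c} \hline\hline
Group & Largest $\sigma$ & Attained by \\ \hline
Spin($4k+2$), $k\ge2$ & $1/16$ & basic spinor \\
$E_6$ & $2/27$ & {\bf 27} \\
SU($N$), $N\ge6$ & $1-5/N$ & {\bf N} \\ \hline\hline
\end{tabular}
\end{center}
\end{table}

Condition ($*$) is automatic when the center of color SU(3) acts as a
nontrivial hypercharge rotation, as it does on the observed fermions. Indeed,
an element of order three acts nontrivially on the vector multiplet, and the
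states it moves then carry both color and hypercharge.

\medskip\noindent
{\bf Theorem 3.} {\it Let $N\ge10$ and take any embedding in {\rm SU($N$)}.
Suppose that a spectrum has vector-like color, contains no gauge singlet, and
does not contain both ${\bf N}$ and $\overline{\bf N}$. Then}
\begin{equation}\label{eq:best}
\sigma\le\sigma_N\equiv\frac{(N-5)(3N-14)}{3N(N-3)}~.
\end{equation}
{\it Equality holds exactly for the standard embedding and the spectra}
\begin{equation}\label{eq:georgi}
n\left[\Lambda^2{\bf N}\oplus(N-4)\,\overline{\bf N}\right],\qquad n\ge1,
\end{equation}
{\it or their conjugates.}

\medskip
Neither anomaly cancellation nor asymptotic freedom is assumed.

Let $S$ be the image in $G$ of a maximal torus of $H$. It has rank four, and
we place it inside a maximal torus of $G$. A weight is {\it neutral} if it
vanishes on $S$, and {\it charged} otherwise. The neutral weights lie in a
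subspace of codimension four. Their number, counted with multiplicity, is at
least the number of sterile states.

Write $m_\mu$ for the multiplicity of the weight $\mu$ in a multiplet with
highest weight $\lambda$. It is constant on Weyl orbits. We use three standard
facts \cite{Humphreys}.

First, multiplicities do not decrease as one moves inward:
\begin{equation}\label{eq:in}
m_{\mu-\alpha}\ge m_\mu\qquad\mbox{for a root $\alpha$ with }(\mu,\alpha)>0~.
\end{equation}
Likewise, of two dominant weights comparable in the dominance order, the lower
has at least the multiplicity of the higher.

Second, only the highest weight vector is killed by all simple raising
operators. Hence
\begin{equation}\label{eq:out}
m_\mu\le\sum_i m_{\mu+\alpha_i}\qquad(\mu\ne\lambda),
\end{equation}
where the $\alpha_i$ are the simple roots. This inequality is used in a similar
way in \cite{ESW}.

Third, suppose that all roots have squared length 2. Let $\theta$ be the highest
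root, $\rho$ the Weyl vector, $\Phi$ the set of roots, and
$b_k=m_{k\theta}$. Freudenthal's formula at the zero weight reads
\begin{equation}\label{eq:freud}
C\,m_0=2|\Phi|\sum_{k\ge1}k\,b_k~,\qquad C=(\lambda,\lambda+2\rho)~.
\end{equation}
Moreover $C\ge(k\theta,k\theta+2\rho)$ whenever $b_k\ne0$.

\section{Geometry of orthogonal groups}

\subsection{Spinors}

The weights of a spinorial multiplet $R$ of Spin($n$) have
$N=\lfloor n/2\rfloor$ coordinates, each half an odd integer. The torus $S$
has exactly 16 elements with $g^2=1$, and they fix every sterile state. Thus
\begin{equation}\label{eq:16}
\sigma\le\frac1{16}\sum_{g\in S,\ g^2=1}\frac{{\rm tr}_R\,g}{\dim R}~.
\end{equation}
Most of these traces vanish. This is familiar from Clifford algebras, and it
can be seen directly by reflecting coordinates.

The element $g$ multiplies a state of weight $\mu$ by $e^{2\pi i\mu\cdot v}$,
where the numbers $2v_i$ are integers with even sum. Let $J$ be the set of $i$
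with $2v_i$ odd. Reflecting $\mu_i$ reverses the sign of
$e^{2\pi i\mu\cdot v}$ if $i\in J$, and leaves it unchanged otherwise. The
weights of $R$ are invariant under any two such reflections, and under a single
one if $n$ is odd. So the trace vanishes, except possibly in two cases.

In the first case $J$ is empty. Then either $g=1$, or $g$ acts as $-1$ on $R$
and $\sigma=0$. In the second case $n$ is even and $J$ contains every
coordinate. Then $N$ is even, because $|J|$ is even, and $g$ maps to $-1$ in
SO($n$). Two different elements of the second kind would have a product that
acts as $-1$ on $R$. So if $\sigma\ne0$ there is at most one, and
(\ref{eq:16}) gives the bounds of Theorem 1.

Rosner's spinors attain $1/16$. To attain $1/8$, embed $H$ in
${\rm SU(6)\subset Spin(12)}$ by
${\bf6}=({\bf3},{\bf1})_1+({\bf1},{\bf2})_0+({\bf1},{\bf1})_{-3}$. The spinor
$\Lambda^0+\Lambda^2+\Lambda^4+\Lambda^6$ then has one sterile state in each
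summand, or 4 out of 32. This proves Theorem 1.

The proof also explains Rosner's number: it is $2^{-4}$ because the Standard
Model has rank four.

\subsection{Tensors}

The other complex multiplets $R$ of Spin($2N$), with $N\ge5$ odd, have integer
highest weights with $\lambda_N\ne0$. We bound their sterile share in three
steps.

\medskip\noindent
{\it Reduction to {\rm SO(8)}.} Take the component of the vector multiplet
supplied by ($*$). Start from its highest weight $w_1$ and subtract the two
simple color roots in a suitable order. This gives weights $w_1,w_2,w_3$ of
equal nonzero hypercharge, which are therefore linearly independent. Choose
coordinates so that the unit vectors $e_1,e_2,e_3$ restrict to them on $S$, and
so that $e_4$ restricts to a fourth independent weight. This choice at most
replaces $R$ by its conjugate.

Decompose $R$ under the SO(8) of these four coordinates and the torus of the
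remaining ones. Each piece is a tensor multiplet $A$ of SO(8), with fixed
values of the remaining coordinates. Let $c(A)$ be the largest multiplicity in
$A$ of an irreducible representation of
${\rm U(3)\times U(1)\subset SO(6)\times SO(2)}$.

Let $M(\gamma)$ count the weights of $R$ that restrict to $\gamma$ on $S$, and
let $\rho_c$ be the Weyl vector of color. By Weyl's character formula, the
number of states invariant under both color and $S$ is
\[
\sum_{\pi\in S_3}{\rm sgn}(\pi)\,M(\rho_c-\pi\rho_c)~.
\]
Within one piece, $\gamma$ determines the first four coordinates uniquely. The
simple color roots correspond to $e_1-e_2$ and $e_2-e_3$. So the piece
contributes $\sum_\pi{\rm sgn}(\pi)\,m_{x+\rho_c-\pi\rho_c}$ for a single $x$,
where $m$ now refers to $A$. By Weyl's formula again, this is zero or, up to
sign, the multiplicity in $A$ of a representation of
${\rm U(3)\times U(1)}$. Hence
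\begin{equation}\label{eq:mean}
\sigma\le\left\langle\frac{c(A)}{\dim A}\right\rangle ,
\end{equation}
where the pieces are averaged with weights proportional to their dimensions.

\medskip\noindent
{\it Multiplets of {\rm SO(8)}.} Let $r(A)$ be the number of nonzero entries
in the highest weight of $A$. We claim that
\begin{equation}\label{eq:f}
\frac{c(A)}{\dim A}\le f(r(A))~,\qquad
f(0),\ldots,f(4)=1,\ \frac18,\ \frac1{14},\ \frac1{24},\ \frac1{24}~.
\end{equation}
For the antisymmetric tensors ${\bf1},{\bf8},{\bf28},{\bf56},{\bf35}_\pm$,
direct decomposition gives $c=1,1,2,2,1$. The symmetric tensor ${\bf35}$ has
$r=1$ and weight multiplicities at most 3. All of these satisfy (\ref{eq:f}).
We show that every other $A$ has $c(A)\le\dim A/24$.

Suppose first that the coordinate sum of the weights is odd. Put
\[
x=m_{(1,0,0,0)},\quad y=m_{(1,1,1,0)},\quad z=m_{(2,1,0,0)},\quad
u=m_{(2,1,1,1)}+m_{(2,1,1,-1)}~.
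\]
No multiplicity exceeds $x$, so $c(A)\le x$. Equation (\ref{eq:out}) gives
$x\le3y+z$ and $y\le2z+u$. Thus $16x\le32y+48z+16u$. Counting the four kinds of
orbit,
\[
\dim A\ge8x+32y+48z+32u\ge24x~.
\]

Now suppose that the coordinate sum is even. A highest weight vector for U(3)
is killed by the raising operator of $e_1-e_2$. At weight zero there are
$m_0-b_1$ independent vectors with this property. At any other weight there are
at most $b_1$. Since $A$ is not one of the multiplets already listed, its
highest weight has $(\lambda,\lambda)\ge6$ and $(\lambda,\rho)\ge9$. So
$C\ge24$. Also $C\ge2k^2+10k$ when $b_k\ne0$. Equation (\ref{eq:freud}) with
$|\Phi|=24$ then gives $m_0\le2b_1+4\sum_{k\ge2}b_k$, whence
\[
c(A)\le b_1+4\sum_{k\ge2}b_k~.
\]
For $k\ge2$ the orbit of $(k,k-1,1,0)$ has at least 96 members, and by
(\ref{eq:in}) its multiplicity is at least $b_k$. Therefore
$\dim A\ge24b_1+96\sum_{k\ge2}b_k\ge24\,c(A)$. This proves (\ref{eq:f}).

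\medskip\noindent
{\it The average.} The states of $R$ are labeled by Gelfand--Tsetlin patterns.
These list the highest weights along the chain
${\rm SO}(2N)\supset{\rm SO}(2N-1)\supset\cdots$, and successive rows interlace
\cite{GW}. Only the last entry of an SO($2j$) row can be negative, and only its
absolute value is constrained. Replace it by its absolute value. Give the
resulting pattern a factor 2 for each such nonzero entry below the top row.

We use Holley's inequality \cite{Holley}, in the form that follows from
\cite{AD}. Let $p,q$ be probability distributions on a finite distributive
lattice, with $p(X\vee Y)\,q(X\wedge Y)\ge p(X)\,q(Y)$ for all $X,Y$. Then the
mean of a decreasing function under $p$ is at most its mean under $q$.

Let $p$ be the distribution of patterns for $\lambda$, and $q$ the one for
$(1,\ldots,1)$. The first top row is entrywise at least the second, because
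$\lambda_N\ne0$. The entrywise maximum of two patterns, one of each kind, is
therefore a pattern of the first kind. Their minimum is one of the second kind.
The product of the factors 2 is unchanged, so the hypothesis holds. The function
$f(r)$ of the SO(8) row is decreasing. It thus suffices to bound its mean for
$\lambda=(1,\ldots,1)$.

That multiplet is half of $\Lambda^N\mathbb C^{2N}$, and the two halves have the
same SO(8) content. Its pieces come from $\Lambda^j\mathbb C^8$ and have
$r=\min(j,8-j)$. Here $j$ is distributed as the number of marked objects in 8
draws without replacement from $2N$ objects, half of them marked. The function
$f(\min(j,8-j))$ is convex in $j$. Drawing with replacement can only increase
the mean of a convex function (Theorem 4 of \cite{Hoeffding}). So
\begin{equation}
\sigma\le\frac1{256}\left(2+\frac{16}8+\frac{56}{14}+\frac{182}{24}\right)
=\frac{187}{3072}<\frac1{16}~.
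\end{equation}

If ($*$) fails, choose any four coordinates that are independent on $S$ and
count neutral weights. Then (\ref{eq:mean}) holds with $c(A)$ replaced by the
largest weight multiplicity. For nontrivial $A$ this is at most $\dim A/7$,
since nonzero orbits have at least 8 members and (\ref{eq:out}) gives
$m_0\le4b_1$. The same averaging yields
$\sigma\le\frac17+\frac67\cdot\frac2{256}<\frac16$. With Theorem 1, this proves
the orthogonal part of Theorem 2.

\section{The exceptional group $E_6$}

The neutral weights of $E_6$ lie in a plane $U$. Assign to each Weyl orbit $O$
the {\it margin}
\[
g(O)=2|O|-27\,|O\cap U|~.
\]
A multiplet has $\sigma\le2/27$ if $\sum_O m_O\,g(O)\ge0$. We label the
fundamental weights $\omega_1,\ldots,\omega_6$ so that the Dynkin diagram is the
chain 1--3--4--5--6, with node 2 attached to node 4. Then $\omega_1$ is the
highest weight of the {\bf27}, and $\omega_2=\theta$.

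\medskip\noindent
{\it Margins.} The cosine of the angle between two weights of the {\bf27} is
$1/4$ or $-1/2$. The Gram determinant of three of them vanishes only if all
three cosines are $-1/2$. So three coplanar weights sum to zero, and $U$
contains at most three. Also, $U$ contains at most six roots. For $k\ge1$ this
gives
\begin{equation}\label{eq:neg}
g(0)=-25~,\qquad g(k\theta)\ge-18~,\qquad
g(k\omega_1),\ g(k\omega_6)\ge-27~.
\end{equation}

Call every other orbit {\it ordinary}. Choose a weight $\omega$ of the {\bf27}
that is not orthogonal to $U$. The set $O\cap U$ lies on a circle, so it has at
most two points for each value of $(\mu,\omega)$. The number of values taken on
$O$ is at most the number of orbits, on the 27 weights, of the stabilizer of a
point of $O$. Table \ref{tab:orb} lists four cases, read off from the branching
rules of the {\bf27} \cite{Slansky}.

\begin{table}[h]
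\caption{Ordinary Weyl orbits of $E_6$.\label{tab:orb}}
\begin{center}
\begin{tabular}{c c c c c} \hline\hline
Example & Stabilizer & $|O|$ & Orbits on {\bf27} & $|O\cap U|\le$ \\ \hline
$\omega_3,\ \omega_5$ & $A_4A_1$ & 216 & 4 & 8 \\
$\omega_1+\omega_6$ & $D_4$ & 270 & 6 & 12 \\
$\omega_1+\omega_2,\ \omega_1+\omega_3$ & $A_4$ & 432 & 6 & 12 \\
$\omega_4$ & $A_2A_2A_1$ & 720 & 5 & 10 \\ \hline\hline
\end{tabular}
\end{center}
\end{table}

The stabilizer of any ordinary orbit is contained in one of these types.
Passing to a subgroup of index $i$ multiplies $|O|$ by $i$, and the number of
orbits on the {\bf27} by at most $i$. Thus every ordinary orbit has
$|O\cap U|\le\frac2{45}|O|$, and
\begin{equation}\label{eq:pos}
g(O)\ge\tfrac45|O|>172~,\qquad g(\omega_1+\omega_6)\ge216~,\qquad
g(\omega_4)\ge1170~.
\end{equation}

We now transfer the deficits (\ref{eq:neg}) to ordinary orbits. For $k\ge2$,
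Eq.\ (\ref{eq:in}) gives
\begin{equation}\label{eq:e6in}
m_{k\omega_1}\le m_{(k-2)\omega_1+\omega_3}~,\quad
m_{k\omega_6}\le m_{(k-2)\omega_6+\omega_5}~,\quad
b_k\le m_{(k-2)\theta+\omega_4}~.
\end{equation}
Next apply (\ref{eq:out}), and reflect each $\mu+\alpha_i$ into the dominant
chamber. Provided the weight on the left is not the highest one, we get
\begin{align}
m_{\omega_1}&\le5m_{\omega_5}+m_{\omega_1+\omega_2}~,\label{eq:a}\\
b_1&\le5m_{\omega_1+\omega_6}+m_{\omega_4}~,\label{eq:b}\\
m_{\omega_1+\omega_6}&\le4m_{\omega_4}+m_{\omega_1+\omega_3}
+m_{\omega_5+\omega_6}~.\label{eq:c}
\end{align}

\medskip\noindent
{\it Nonzero triality.} By conjugation we may assume that the multiplet has the
triality of the {\bf27}. Suppose it is not the {\bf27} itself. Only orbits
$k\omega_1$ and $k\omega_6$ can have deficits. We transfer these by
(\ref{eq:e6in}) and (\ref{eq:a}). The orbit $\omega_5$ receives at most
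$5\cdot27+27=162$, and any other receives at most 27. By (\ref{eq:pos}) the
total margin is positive.

\medskip\noindent
{\it Zero triality.} The root-lattice vectors of squared length at most 6 form
the self-conjugate orbits $0$, $\theta$, $\omega_1+\omega_6$ and $\omega_4$. The
numbers $(\omega_i,\rho)$ are $8,11,15,21,15,8$, so the only further dominant
weight of zero triality with $(\lambda,\rho)<23$ is $2\theta$. A complex
multiplet therefore has $C\ge8+2\cdot23=54$. Also $C\ge2k^2+22k$ when
$b_k\ne0$. Equation (\ref{eq:freud}) with $|\Phi|=72$ gives
$m_0\le\frac83b_1+6\sum_{k\ge2}b_k$, so
\[
25m_0+18\sum_{k\ge1}b_k\le85b_1+168\sum_{k\ge2}b_k~.
\]
By (\ref{eq:b}) and (\ref{eq:c}),
\[
85b_1\le216\,m_{\omega_1+\omega_6}+921\,m_{\omega_4}
+209\,(m_{\omega_1+\omega_3}+m_{\omega_5+\omega_6})~.
\]
Transfer the remaining deficits by (\ref{eq:e6in}). The orbit
$\omega_1+\omega_6$ receives 216. The orbit $\omega_4$ receives
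$921+168<1170$. The orbits $\omega_1+\omega_3$ and $\omega_5+\omega_6$ each
receive $209+27<\frac45\cdot432$. Any other receives at most 168. So the total
margin is nonnegative.

\medskip\noindent
{\it The {\bf27}.} There are at most three neutral states. Suppose that three
are sterile. Their weights sum to zero, so a root not orthogonal to all of them
has inner product $-1$ with one, and its root vector moves that state. The Lie
algebra fixing all three is therefore the so(8) of the roots orthogonal to $U$.
Since $H$ and so(8) both have rank four, $D_4$ would contain a root orthogonal
to an $A_2$ subsystem. It contains none. Hence at most two states are sterile,
and the standard embedding has two. This proves the $E_6$ part of Theorem 2.

\section{Unitary groups}

\subsection{Single multiplets}

Let $w_1,\ldots,w_N$ be the weights of $S$ in the {\bf N}, and let $d$ of them
be nonzero. They span four dimensions and sum to zero. So $d\ge5$, and some five
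of them are affinely independent.

A weight of SU($N$) is an integer vector $\mu$ modulo $(1,\ldots,1)$. It is
neutral if $\sum\mu_iw_i=0$. Subtract the most frequent entry from $\mu$, and
let $K$ be the number of nonzero entries that remain. We name the Weyl orbit by
listing them, as in $(a)$ or $(a,b)$. The roots form the orbit $(1,-1)$.

Let $\nu(O)$ be the fraction of an orbit $O$ that is not constant on five given
coordinates. If the distinct entries occur $n_1,n_2,\ldots$ times, then
$1-\nu=\sum_i\binom{n_i}5/\binom N5$. For $N\ge7$, convexity gives
$\nu\ge\nu_2$ when $K\ge2$, with equality for $K=2$, and $\nu\ge\nu_3$ when
$K\ge3$. Here
\begin{equation}
\nu_2=\frac{10(N-3)}{N(N-1)}~,\qquad
\nu_3=\frac{15(N^2-7N+14)}{N(N-1)(N-2)}~.
\end{equation}

Take the five coordinates to have affinely independent $w_i$. Five entries that
are not all equal have at least five arrangements. These give different values
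of $\sum\mu_iw_i$, so at most one is neutral. Writing ${\rm ch}(O)$ for the
number of charged weights in $O$, we obtain
\begin{equation}\label{eq:45}
{\rm ch}(O)\ge\tfrac45\,\nu(O)\,|O|~.
\end{equation}

For the roots we need more. If the distinct values of the $w_i$ occur
$l_1,l_2,\ldots$ times, there are $N^2-\sum l_i^2$ charged roots. With six or
more values, $\sum l_i^2\le(N-5)^2+5$. With exactly five, the Weyl group
$S_3\times S_2$ of $H$ permutes the values faithfully, so the multiplicities are
$k,k,k,l,l$. This is impossible for $N=6$. For other $N$, convexity bounds
$\sum l_i^2$ by the larger of $3+(N-3)^2/2$ and $2+(N-2)^2/3$. Both are at most
$(N-5)^2+5$ once $N\ge9$. In all cases $\sum l_i^2\le(N-4)^2+4$. Hence
\begin{equation}\label{eq:roots}
{\rm ch}(1,-1)\ge
\begin{cases}8N-20&\mbox{always},\\ 10N-30&\mbox{for $N=6$ and $N\ge9$}.
\end{cases}
\end{equation}

We can now show that at least a fraction $5/N$ of any nontrivial multiplet is
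charged. An orbit $(a)$ has charged fraction $d/N\ge5/N$. For $K\ge2$ and
$N\ge7$, Eq.\ (\ref{eq:45}) gives at least $\frac45\nu_2\ge5/N$. For $K\ge2$ and
$N=6$, the neutral weights lie on a line, which contains at most 2 of the 15 or
more members of the orbit.

It remains to treat the zero weight, which we combine with the roots. Equation
(\ref{eq:out}) gives $m_0\le(N-1)b_1$. So we need
${\rm ch}(1,-1)\ge5(N^2-1)/N$, and (\ref{eq:roots}) supplies this for $N\ge6$.
This completes the proof of Theorem 2.

For SU(5) only the zero weight is neutral, and $m_0\le4b_1$ gives
$\sigma\le1/6$.

\subsection{Whole spectra}

The {\bf N} is very sterile, but a spectrum built from it alone does not have
vector-like color. We now find the cost of balancing it. Let $N\ge10$, and put
\[
\delta=1-\sigma_N~,\qquad s=N\delta-5=\frac{5(N-5)}{3(N-3)}~,\qquad
P=\binom N2~.
\]
Then $25/21\le s<5/3$, and direct calculation gives
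\begin{equation}\label{eq:ids}
P\nu_2=5(N-3)~,\quad P(\nu_2-\delta)=s(N-4)~,\quad
P\left[\left(1-\frac s5\right)\nu_3-\delta\right]=s(N-7)~.
\end{equation}

\medskip\noindent
{\it Color triality.} Suppose that $d\le6$. Any colored part of the {\bf N}
other than a single weak-singlet triplet or antitriplet has at least six nonzero
weights. If these were all the nonzero weights, they would span at most three
dimensions. So, after conjugation if necessary, the colored part is one triplet.
For $d=5$ the other two nonzero weights form a doublet, and the embedding is the
standard one.

The center of color is generated by ${\rm diag}(\zeta,\zeta,\zeta,1,\ldots,1)$,
with $\zeta=e^{2\pi i/3}$. For a collection $X$ of weights, let $3t(X)$ be the
number on which this element acts as $\zeta$, minus the number on which it acts
as $\zeta^2$. A spectrum with vector-like color has $t=0$.

Consider five coordinates that include the three colored ones. If the five
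entries are congruent modulo 3, the phase is 1. Otherwise the residues have
multiplicities $(4,1)$, $(3,2)$, $(3,1,1)$ or $(2,2,1)$. In each case at most 6
of the 10 ways to choose the colored entries give the same phase. Therefore
\begin{equation}\label{eq:t}
|t(O)|\le\tfrac15\,\nu(O)\,|O|~.
\end{equation}

Define
\begin{equation}
F(X)={\rm ch}(X)-\delta|X|-\kappa\,t(X)~,\qquad
\kappa=\begin{cases}s&(d=5),\\ s-1&(d=6),\\ 0&(d\ge7).\end{cases}
\end{equation}
We shall show that $F(R)\ge0$ for every multiplet other than {\bf1} and
{\bf N}. This implies (\ref{eq:best}): conjugate the spectrum if necessary so
that {\bf N} is absent, and sum over its multiplets.

\medskip\noindent
{\it Orbits with $K\le1$.} The zero weight has $F=-\delta$. For $d\ge7$ the
orbits $(a)$ have $F>0$. For $d\le6$ they have
\begin{equation}\label{eq:def}
F=-2\kappa,\ 0,\ -\kappa\qquad\mbox{for}\qquad a\equiv1,\ 2,\ 0\pmod3~.
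\end{equation}

\medskip\noindent
{\it Orbits with $K\ge2$.} Call such an orbit {\it balanced} if $d=5$ and it is
of the form $(a,b)$ with $a\equiv b\equiv1$ modulo 3. Call it {\it good}
otherwise. We claim that balanced orbits have $F=0$, that good orbits have
$F>2\kappa$, and that $F(1,1,-1)>2\kappa(N-2)$. Every orbit with $K\ge2$ has at
least $P$ members, and $(1,1,-1)$ has $(N-2)P$.

Let $d=5$. A weight is then charged exactly when it is not constant on the five
coordinates with $w_i\ne0$. For $K=2$, Eq.\ (\ref{eq:ids}) gives
$F=s\,[\,(N-4)|O|/P-t\,]$. Counting the positions of the two entries gives
\[
\begin{array}{c|cccccc}
(a,b)\bmod3&(1,1)&(2,2)&(0,0)&(1,2)&(1,0)&(2,0)\\ \hline
tP/|O|&N-4&4-N&0&0&(N-1)/2&(1-N)/2
\end{array}
\]
The first class has $F=0$. The class $(1,0)$ has $|O|=2P$ and $F=s(N-7)$, and
the other classes have more. For $K\ge3$, Eqs.\ (\ref{eq:t}) and (\ref{eq:ids})
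give $F\ge s(N-7)|O|/P$. Since $N-7>2$, the claim follows.

Let $d=6$. Consider the arrangements of six entries, not all equal, on the six
coordinates with $w_i\ne0$. If five entries agree, no arrangement is neutral.
Otherwise there are at least 15 arrangements. They lie on a sphere, while the
neutral ones lie on a line modulo constants, so at most two are neutral. Thus
${\rm ch}(O)\ge\frac{13}{15}\nu(O)|O|$. With (\ref{eq:t}) and (\ref{eq:ids}),
\[
\frac{PF}{|O|}\ge P\left[\left(\frac{13}{15}-\frac{s-1}5\right)\nu_2
-\delta\right]=\frac{N-3}3-s>2(s-1)~.
\]
The last inequality is equivalent to $N^2-15N+66>0$, which always holds.

Let $d\ge7$. Equations (\ref{eq:45}) and (\ref{eq:ids}) give
$PF/|O|\ge(s-1)(N-4)-1\ge1/7$. This proves the claim.

\medskip\noindent
{\it Transfer of deficits.} The roots have $t=0$. By (\ref{eq:roots}) and
(\ref{eq:ids}),
\[
F(1,-1)\ge2s(N-4)>\tfrac{20}3>(N-1)\delta~.
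\]
Since $m_0\le(N-1)b_1$ for $R\ne{\bf1}$, the roots cover the deficit of the
zero weight.

By (\ref{eq:in}), the multiplicity of $(a)$ is at most that of $(a-1,1)$ for
$a\ge2$, and at most that of $(a+1,-1)$ for $a\le-2$. Whenever (\ref{eq:def}) is
negative, this partner is good and covers the deficit. The orbit $(-1)$ has no
deficit. For $R\ne{\bf N}$, Eq.\ (\ref{eq:out}) gives
\[
m_{(1)}\le(N-2)\,m_{(1,1,-1)}+m_{(2,-1)}~,
\]
and these two good orbits cover the deficit of $(1)$. No orbit has been used
twice. Hence $F(R)\ge0$, and $F(R)>0$ if $R$ contains a good orbit.

\medskip\noindent
{\it Equality.} Equality in (\ref{eq:best}) requires $F(R)=0$ for every
multiplet in the spectrum. For $d\ge7$ this never happens. For $d=6$ it allows
only $\overline{\bf N}$, and color is then not vector-like.

Let $d=5$. If the highest weight is $(a,b)$ with an entry of size at least 2, or
$(a)$ with $|a|\ge3$, then (\ref{eq:in}) produces a weight with $K=3$. If it is
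$(-2)$, the good orbit $(-1,-1)$ occurs. The only multiplets left without a good
orbit are $\overline{\bf N}$, $\Lambda^2{\bf N}$ and ${\rm Sym}^2{\bf N}$. The
last contains a color sextet that the others cannot balance. The condition $t=0$
now forces (\ref{eq:georgi}).

Each bracket in (\ref{eq:georgi}) has $3N(N-3)/2$ states, of which
$\binom{N-5}2+(N-4)(N-5)$ are sterile. The ratio is $\sigma_N$. This proves
Theorem 3.

\section{Conclusion}

Consider a chiral spectrum of a simple group, with vector-like color and any
embedding. By Theorem 2, it can be more than half sterile only for SU($N$) with
$N\ge11$. Theorem 3 then applies. For such $N$, the inequality $\sigma_N>1/2$
reads $3N^2-49N+140>0$, and $\sigma_N\ge5/6$ reads $N^2-43N+140\ge0$. Hence:
\begin{quote}
{\it A sterile majority requires {\rm SU($N$)} with $N\ge13$. Five sterile
states for each nonsterile one require $N\ge40$.}
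\end{quote}
Both thresholds are reached by (\ref{eq:georgi}) with $n=3$. These spectra are
anomaly-free, and they reduce to three families, vector-like pairs and sterile
states \cite{Georgi}. Their fermions preserve asymptotic freedom, leaving a
one-loop coefficient $(5N+18)/3$. For SU(13), 300 of the 585 states are sterile.
For SU(40), the count is 5565 of 6660.

This answers the counting question of \cite{Rosner} for chiral spectra of simple
groups. Like the original count, ours concerns states; their masses and cosmic
abundances depend on how $G$ is broken. The optimal theories also lack the
geometric parity of SO(10), since color is not vector-like in their {\bf N},
whereas it is in every representation of SO(10). In the orthogonal groups,
coordinate reflections are what hold the sterile share of the spinors at
$1/16$.

\end{document}
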